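# A lower bound on the electron EDM in the singlet-doublet dark matter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how small the electron electric dipole moment (EDM) can be in the singlet-doublet dark matter model. We show that the two-loop contributions of the three neutral fermions never cancel. This gives a sharp lower bound on the EDM in terms of the masses and the pseudoscalar coupling of the dark matter to the Higgs boson, valid for all Yukawa couplings and CP phases. We also show, at leading order, that the LZ limits force a thermal relic between 100 GeV and 1 TeV to have such a coupling, unless the doublet is close to it in mass. CP violation is thus required in this region. The JILA limit then pushes the doublet mass above 0.9–3 TeV, depending on the dark matter mass. If the overall Yukawa coupling is at most one, the EDM exceeds about $2\times10^{-31}\,e$ cm.

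## 1 Introduction

Direct searches [1] leave little room for thermal dark matter (DM) that scatters through the Higgs or $Z$ boson. A pseudoscalar Higgs coupling avoids them, because it gives $s$-wave annihilation and momentum-suppressed scattering.

The singlet-doublet model [2] generates this coupling from one CP phase. Abe [3] showed that the model can reproduce the DM density even where both tree-level scattering cross sections vanish. He found numerically that the electron EDM exceeds $10^{-30}\,e$ cm in most of the regions he studied.

Abe and Sato [4] updated the analysis for equal Yukawa couplings and doublet masses of 1 and 3 TeV, and gave the EDM in the heavy-doublet limit. The light DM region was studied in Refs. [5, 6]. The recent scan of Ref. [7] includes the LZ data but takes real parameters, and finds viable points only with coannihilation. Meanwhile the JILA experiment has reached $|d_e|<4.1\times10^{-30}\,e$ cm [8].

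These studies rely on scans or limiting cases. They leave open whether the EDM can be made small elsewhere in the five-dimensional parameter space. This could happen through a cancellation in the loop, or by trading the pseudoscalar coupling for other interactions.

In this paper we address both possibilities analytically. We rule out the first exactly. We rule out the second at leading order for DM masses between 100 GeV and 1 TeV, away from coannihilation. The outcome is a lower bound on the EDM that does not depend on the CP phase or on the ratio of the Yukawa couplings.

Section 2 sets up the model and derives the exact relations. Section 3 combines them with the relic abundance and the experimental limits. Section 4 concludes.

## 2 Model

We use the notation of Ref. [3]. The $Z_2$-odd fields are a singlet Weyl fermion $\omega$ and two doublets $\eta$ and $\xi$ with hypercharges $\pm1/2$:

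$$
\mathcal L\supset-\tfrac12M_1\omega\omega-M_2e^{-i\phi}\xi\eta-y\,\omega H^\dagger\eta-y'\xi H\omega+\text{h.c.}
\tag{2.1}
$$

We define $\lambda^2=y^2+y'^2$ and $r=y/y'$, and write $M\equiv M_2$ for the mass of the charged fermion. After moving the phase to the singlet mass, the neutral mass matrix is

$$
\mathcal M=\begin{pmatrix}\mu&a&b\\a&0&M\\b&M&0\end{pmatrix},\qquad
\mu=M_1e^{-i\phi},\quad a=\frac{yv}{\sqrt2},\quad b=\frac{y'v}{\sqrt2},
\tag{2.2}
$$

with $v\simeq246$ GeV. It is diagonalized as $V^T\mathcal MV=\mathrm{diag}(m_1,m_2,m_3)$ with $m_1\le m_2\le m_3$. The DM mass is $m\equiv m_1$. We abbreviate

$$
\rho=a^2+b^2=\tfrac12\lambda^2v^2,\qquad\Delta=M^2-m^2,\qquad D=M^2+m^2 .
$$

The lower $2\times2$ block of $\mathcal M^\dagger\mathcal M$ has eigenvalues $M^2$ and $M^2+\rho$. Cauchy's interlacing theorem gives

$$
m^2\le M^2\le m_2^2\le M^2+\rho\le m_3^2 .
\tag{2.3}
$$

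We assume $0<m<M$ throughout.

### 2.1 Couplings

The $j$-th column $(n_0,n_1,n_2)^T$ of $V$ satisfies

$$
\mu n_0+an_1+bn_2=m_jn_0^*,\qquad
an_0=m_jn_1^*-Mn_2,\qquad
bn_0=m_jn_2^*-Mn_1 .
\tag{2.4}
$$

For the DM state $\chi$, we define

$$
\epsilon=|n_1|^2+|n_2|^2,\qquad\delta=|n_1|^2-|n_2|^2,\qquad
w=w_s+iw_p=n_0(an_1+bn_2).
$$

Here $\epsilon$ is the doublet fraction. The couplings to the Higgs and $Z$ bosons are

$$
\mathcal L\supset-\frac v2\,h\,\bar\chi(c_S-i\gamma_5c_P)\chi-\frac{m_Z}{2v}\,\delta\,Z_\mu\bar\chi\gamma^\mu\gamma_5\chi,
\qquad c_S+ic_P=\frac{2w}{v^2}.
\tag{2.5}
$$

The spin-independent cross section [4] and the spin-dependent cross section on neutrons are

$$
\sigma_{\rm SI}\simeq3.2\times10^{-44}\,(c_S\,\text{TeV})^2\ \text{cm}^2,\qquad
\sigma_{\rm SD}=\frac{3m_N^2\Delta_n^2}{4\pi v^4}\,\delta^2\simeq3.1\times10^{-38}\,\delta^2\ \text{cm}^2,
\tag{2.6}
$$

where $\Delta_n=|\Delta u-\Delta d-\Delta s|\simeq1.18$.

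The last two equations of (2.4) give two identities. Multiplying them by $n_1$ and $n_2$ and adding gives the first. Adding their squared moduli gives the second:

$$
w=m\epsilon-2Mn_1n_2,\qquad\rho(1-\epsilon)=\Delta\epsilon+2mw_s .
\tag{2.7}
$$

### 2.2 Blind spot

The conditions for $c_S$ or $\delta$ to vanish are known [3, 5, 9]. We need a quantitative version that also holds away from these blind spots.

Since $4|n_1n_2|^2=\epsilon^2-\delta^2$, Eq. (2.7) implies $|m\epsilon-w|^2=M^2(\epsilon^2-\delta^2)$. Completing the square gives $(\Delta\epsilon+mw_s)^2=R^2$, where

$$
R=\sqrt{M^2w_s^2+\Delta w_p^2+\Delta M^2\delta^2}.
$$

The quantity $\Delta\epsilon+mw_s$ is the average of $\Delta\epsilon$ and $\rho(1-\epsilon)$, so it is non-negative. Therefore

$$
\Delta\epsilon=R-mw_s,\qquad\rho(1-\epsilon)=R+mw_s .
\tag{2.8}
$$

The three couplings $c_S$, $\delta$ and $c_P$ thus fix both the mixing and $\lambda$. They vanish together only for $\lambda=0$.

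The Cauchy–Schwarz inequality gives $R\ge m|w_s|+\Delta|w_p|/M$, and hence

$$
\lambda^2\ge|c_P|\,\Delta/M .
\tag{2.9}
$$

### 2.3 EDM

The EDM arises at two loops from the Barr–Zee diagram with two $W$ bosons. In our basis the known result [3, 5, 10] is

$$
\frac{|d_e|}{e}=\frac{4\kappa M}{v^2}\Big|\sum_jm_j\,\mathrm{Im}(V_{2j}V_{3j})\,I(m_j^2)\Big|,
\qquad\kappa=\frac{g^2m_e}{2(4\pi)^4},
\tag{2.10}
$$

$$
I(x)=\int_0^1dz\,(1-z)\frac{\ln(A/B)}{A-B},\qquad A=M^2(1-z)+xz,\quad B=m_W^2z(1-z).
\tag{2.11}
$$

The terms in the sum have different signs. We now combine them into one positive integral.

First take generic parameters, and let $\Delta_j=M^2-m_j^2$. The last two equations of (2.4) give

$$
n_1=-\frac{m_jan_0^*+Mbn_0}{\Delta_j},\qquad n_2=-\frac{m_jbn_0^*+Man_0}{\Delta_j},
$$

so that $\mathrm{Im}(n_1n_2)=ab\,\mathrm{Im}(n_0^2)/\Delta_j$. The first equation of (2.4) becomes

$$
(\mu\Delta_j-2Mab)\,n_0=m_j(\Delta_j+\rho)\,n_0^* .
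$$

We multiply this by $n_0^*$ and take the imaginary part, which gives

$$
m_j(\Delta_j+\rho)\,\mathrm{Im}(n_0^2)=\Delta_jM_1\sin\phi\,|n_0|^2 .
$$

Let $P(x)=\prod_k(x-m_k^2)$. The $(1,1)$ element of $(x-\mathcal M^\dagger\mathcal M)^{-1}$ is $(x-M^2)(x-M^2-\rho)/P(x)$. Its residue at $m_j^2$ is $|n_0|^2=\Delta_j(\Delta_j+\rho)/P'(m_j^2)$. Putting these together,

$$
M\,m_j\,\mathrm{Im}(V_{2j}V_{3j})=\frac{v^2J}{2}\,\frac{M^2-m_j^2}{P'(m_j^2)},\qquad J=yy'M_1M\sin\phi .
\tag{2.12}
$$

Next we use $\ln(A/B)/(A-B)=\int_0^\infty dq\,[(q+A)(q+B)]^{-1}$ to write

$$
I(x)=\int\frac{d\nu}{x+\zeta},\qquad\zeta=\frac{q+M^2(1-z)}{z}>0,\qquad d\nu=\frac{(1-z)\,dz\,dq}{z(q+B)}>0 .
\tag{2.13}
$$

Partial fractions give

$$
\sum_j\frac{M^2-m_j^2}{P'(m_j^2)\,(m_j^2+\zeta)}=\frac{M^2+\zeta}{\prod_j(m_j^2+\zeta)} .
$$

We obtain

$$
\frac{|d_e|}{e}=2\kappa|J|\int d\nu\,\frac{M^2+\zeta}{(m^2+\zeta)(m_2^2+\zeta)(m_3^2+\zeta)} .
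\tag{2.14}
$$

The sum in (2.10) is the imaginary part of $[I(\mathcal M^\dagger\mathcal M)\mathcal M^*]_{23}$, which is continuous in the parameters. Equation (2.14) therefore holds in the non-generic cases as well. Its integrand is positive, so **the two-loop EDM vanishes only if CP is conserved.**

The same invariant $J$ controls $c_P$. Equation (2.7) gives $w_p=-2M\,\mathrm{Im}(n_1n_2)$, and (2.12) with $j=1$ gives

$$
m\,c_P=-\frac{2J\Delta}{(m_2^2-m^2)(m_3^2-m^2)} .
$$

Eliminating $J$, we find

$$
\frac{|d_e|}{e}=\kappa m|c_P|\int d\nu\left[\frac1{m^2+\zeta}-\frac1{m_3^2+\zeta}\right]
\frac{(m_2^2-m^2)(M^2+\zeta)}{(M^2-m^2)(m_2^2+\zeta)} .
$$

By (2.3), the last factor lies between $1$ and $1+\rho/\Delta$. Thus

$$
d_*\le|d_e|\le\Big(1+\frac\rho\Delta\Big)d_*,\qquad
d_*=e\kappa m|c_P|\,\big[I(m^2)-I(m_3^2)\big].
\tag{2.15}
$$

The lower bound is an equality for $r=1$, where $m_2=M$. Since $I$ is decreasing, it also implies

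$$
|d_e|\ge e\kappa m|c_P|\,\big[I(m^2)-I(M^2)\big].
\tag{2.16}
$$

This is the best bound that involves only $m$, $M$ and $c_P$ and is linear in $|c_P|$, because it is saturated as $\lambda\to0$.

We can put it in elementary form. For $M\ge m_W$ we have $A\ge B$, and

$$
-\partial_A\frac{\ln(A/B)}{A-B}=\frac{\ln(A/B)-1+B/A}{(A-B)^2}\ \ge\ \frac{\ln(A/B)-1}{A^2}=-\partial_A\frac{\ln(A/B)}{A}.
$$

The bracket in (2.16) is thus at least $I_0(m^2)-I_0(M^2)$, where $I_0=\int_0^1dz\,(1-z)\ln(A/B)/A$. With $u=m^2/M^2$, $\tau=1-u$ and $L=\ln(M^2/m_W^2)$, integration gives

$$
M^2I_0(m^2)=\frac{\tau+u\ln u}{\tau^2}\,L+\frac1\tau-\frac{u\,[\ln u+2\,\mathrm{Li}_2(\tau)]}{\tau^2}.
$$

Expanding the last two terms in $\tau$, we find

$$
M^2\big[I_0(m^2)-I_0(M^2)\big]=G(u)\,L+\sum_{n\ge1}a_n\tau^n,\qquad
G(u)=\frac{1-u^2+2u\ln u}{2(1-u)^2},
$$

$$
a_n=\frac2{(n+1)^2}-\frac2{(n+2)^2}-\frac1{(n+1)(n+2)}=\frac{4+n-n^2}{(n+1)^2(n+2)^2}.
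$$

The $a_n$ telescope to $\sum_{n\ge1}a_n=0$. They are positive for $n\le2$ and negative for $n\ge3$. Hence $\sum a_n\tau^n\ge\tau^2\sum a_n=0$, and

$$
\boxed{\ |d_e|\ \ge\ e\kappa\,\frac{m|c_P|}{M^2}\,G\!\Big(\frac{m^2}{M^2}\Big)\ln\frac{M^2}{m_W^2}\ }
\tag{2.17}
$$

for all $\lambda$, $r$ and $\phi$. For $g^2=0.42$ we have $e\kappa=8.5\times10^{-29}\,e\,\text{cm}\,\text{TeV}^2$. Since $G(0)=1/2$, the right-hand side reduces to the asymptotic formula of Ref. [4] for a heavy doublet.

## 3 Constraints and prospects from direct detection and EDM

We now assume that $\chi$ is a thermal relic that makes up all of the DM. We consider the region

$$
m\ge100\ \text{GeV},\qquad M\ge\max(1.2\,m,\ m+100\ \text{GeV}),
\tag{3.1}
$$

with arbitrary $\lambda$, $r$ and $\phi$.

Unlike Section 2, this section is a leading-order calculation.

- We work at tree level and keep the amplitudes to order $\lambda^2$. The omitted terms have relative size $\epsilon$ or $|w|/m$, which we check below.
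- We keep the full dependence on the Standard Model masses in the $s$-wave amplitudes. The $O(v_{\rm rel}^2)$ terms are computed in the Goldstone limit.
- We neglect coannihilation. Its Boltzmann factor in (3.1) is at most about $0.01$ for $x_f=m/T_f\ge22.5$.

### 3.1 Annihilation

The methods are standard [11]. What we need is the cross section written in terms of $c_S$, $c_P$, $\delta$ and $\epsilon$.

The neutral Dirac doublet contains $X\chi$, and its Yukawa vertex is $-(h/v)\bar\Psi^0Y\chi$. By (2.4),

$$
X=n_1P_L+n_2^*P_R,\qquad Y=(mn_2^*-Mn_1)P_L+(mn_1-Mn_2^*)P_R .
$$

Let $\bar X=\gamma^0X^\dagger\gamma^0$, and let $e_{1,2}$ be polarization vectors. Using (2.7), the numerators for doublet exchange are

$$
2\bar X\not e_2(\not q+M)\not e_1X=\not e_2\not q\not e_1(\epsilon-\delta\gamma_5)+\not e_2\not e_1(m\epsilon-w_s+i\gamma_5w_p),
\tag{3.2}
$$

$$
2\bar Y(\not q+M)Y=\not q\,(\Delta\epsilon+2mw_s-\Delta\delta\gamma_5)-m\Delta\epsilon-Dw_s+i\gamma_5\Delta w_p .
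\tag{3.3}
$$

We write an amplitude as $\bar v(p_2)\Gamma u(p_1)$. At threshold, $s=4m^2$, only $\mathcal A=\frac14\mathrm{Tr}[(1+\gamma^0)\gamma_5\Gamma]$ contributes, and

$$
8\pi\sigma v_{\rm rel}=\tfrac12S\beta\sum|\mathcal A|^2 .
$$

Here $\beta=k/m$, $k$ is the final momentum, and $S=1/2$ for identical particles and $1$ otherwise. We define $D_i=D-m_i^2$ for $i=W,Z,h$. Adding $s$-channel $h$ and $Z$ exchange to doublet exchange gives, up to phases,

$$
\begin{aligned}
WW,\ ZZ:&\quad2m_V^2c_P\,e_1\!\cdot e_2\Big[\frac1{s-m_h^2}-\frac1{2D_V}\Big]\quad\text{and}\quad\frac{2m_V^2k\,\epsilon}{v^2D_V}\,(\mathbf e_1\times\mathbf e_2)\cdot\hat{\mathbf k},\\
hh:&\quad c_P\Big[\frac{3m_h^2}{s-m_h^2}+\frac\Delta{D_h}\Big],\\
Zh:&\quad\frac{2k\delta}{v^2}\Big[1-\frac{2D}{D_Z+D_h}\Big],\\
t\bar t:&\quad\frac{m_tc_P}{s-m_h^2}\,\bar tt\quad\text{and}\quad\frac{m_t\delta}{2mv^2}\,\bar t\gamma_5t .
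\end{aligned}
\tag{3.4}
$$

In each bracket the first term is the $s$-channel diagram. For $Zh$, the doublet-exchange numerator is $\bar X\not e(\not q+M)Y+\bar Y(M-\not q)\not eX$, and its projection is $\delta(m\,e\cdot q-M^2e^0)=-\delta De^0$. Amplitudes joined by "and" do not interfere. Lighter fermions are negligible.

The threshold cross section is then

$$
8\pi(\sigma v_{\rm rel})_0=Fc_P^2+\frac{T\delta^2}{v^4}+\sum_V\frac{2N_V\beta_V^3m_V^4m^2}{v^4D_V^2}\,\epsilon^2,
\tag{3.5}
$$

where $N_W=2$, $N_Z=1$ and

$$
F=\sum_V\frac{N_V\beta_V}4\Big(1-\frac{4m_V^2}s+\frac{12m_V^4}{s^2}\Big)(f_V+\vartheta)^2+\frac{\beta_h}4(f_h+3\vartheta)^2+\frac{3m_t^2}s\beta_t^3(1+\vartheta)^2,
\tag{3.6}
$$

$$
T=3m_t^2\beta_t+\frac{2k^3}m\Big(\frac{m_Z^2+m_h^2}{D_Z+D_h}\Big)^2,\qquad
\vartheta=\frac{m_h^2}{s-m_h^2},\quad f_V=\frac{\Delta-m_V^2}{D_V},\quad f_h=\frac\Delta{D_h}.
$$

For $M\to\infty$, $F$ reduces to the known Higgs-portal result [12]. For $\epsilon=1$ and $M=m\gg m_W$, the last term of (3.5) gives the pure-doublet cross section $g^4/(128\pi m^2)$ into $WW$.

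For the velocity dependence we consider $\chi\chi\to HH^\dagger$. We set $K=(k_1-k_2)/2$, $D_t=M^2-t$ and $D_u=M^2-u$, where $t$ and $u$ are now Mandelstam variables. Equation (3.3) and its crossed term give, for each component of $H$,

$$
\Gamma=\frac\Delta2\Big(\frac1{D_t}+\frac1{D_u}\Big)\Big[-c_S+i\gamma_5c_P+\frac{2\delta}{v^2}\not K\gamma_5\Big]-\Lambda\not K\Big(\frac1{D_t}-\frac1{D_u}\Big),
\qquad\Lambda=\frac{\Delta\epsilon+2mw_s}{v^2}.
\tag{3.7}
$$

At any angle the prefactor satisfies

$$
\frac\Delta2\Big(\frac1{D_t}+\frac1{D_u}\Big)\le\frac{\Delta(\Delta+s/2)}{\Delta^2+sM^2}\le f\equiv\frac\Delta D .
$$

The $c_P$ term is therefore largest at threshold, and after the spin sum it does not interfere with the rest. For DM momentum $p$, the other terms give the $p$-wave contribution

$$
8\pi(\sigma v_{\rm rel})_p=\frac{p^2}{m^2}\Big[\frac83\,\frac{f^2m^2\delta^2}{v^4}+f^2c_S^2+\frac23fc_S\ell+\frac13\ell^2\Big],\qquad\ell=\frac{4\Lambda m^3}{D^2}.
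\tag{3.8}
$$

In the relic abundance, $p^2/m^2$ is replaced by $3/(4x_f)\le1/30$.

### 3.2 Lower bound on the pseudoscalar coupling

From here on, all masses are in TeV. The observed density requires an effective cross section of about $2.0\times10^{-26}\,\text{cm}^3/\text{s}$ [13], that is, $8\pi\sigma v_{\rm rel}\simeq0.043$.

The terms with $\epsilon$ and $\ell$ are not limited directly by scattering experiments, but (2.8) controls them. With $Q=2(R+m|w_s|)/v^2$, we have

$$
\epsilon\le\frac{v^2Q}{2\Delta},\qquad\ell\le\frac{2Qm^3}{D^2},\qquad
Q^2\le2\Delta c_P^2+\frac{8\Delta M^2\delta^2}{v^4}+2Dc_S^2 .
\tag{3.9}
$$

We insert these into (3.5) and (3.8), and use $\frac23fc_S\ell\le f^2c_S^2+\ell^2/9$. The result is

$$
8\pi\sigma v_{\rm rel}\le(F+2\Delta U)\,c_P^2+\Big(T+\frac4{45}f^2m^2+8\Delta M^2U\Big)\frac{\delta^2}{v^4}+\Big(\frac{f^2}{15}+2DU\Big)c_S^2,
\tag{3.10}
$$

$$
U=\frac{7.7\times10^{-5}\,m^2}{\Delta^2D_Z^2}+\frac{0.06\,m^6}{D^4}.
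$$

In the region (3.1) we have

$$
\Delta\ge0.03,\quad m/\Delta\le5,\quad M^2/\Delta\le3.3,\quad m^2/D_Z^2\le5.8,\quad D\ge2.44\,m^2,\quad T\le0.092 .
$$

It follows that $2\Delta U\le0.032$ and that the coefficient of $c_S^2$ is at most $0.15$. Using also $1-f^2=4m^2M^2/D^2$ and $D^2\ge8m^2\Delta$, the coefficient of $\delta^2/v^4$ is at most $0.104+0.089\,m^2$.

To allow for channels that open just above threshold, we maximize (3.6) over $s\ge4m^2$. In the region (3.1), $0\le f_V\le f$ and $f_h\le1$. Setting $f_V=f_h=1$ leaves a function of $s$ alone. It equals $0.73$, $1.07$, $1.14$, $1.19$ and $1.17$ at $\sqrt s=0.2$, $0.32$, $0.4$, $0.5$ and $0.6$, and its maximum is below $1.2$.

For heavier DM we keep the dependence on $f$. At threshold $f_h\le f+\vartheta$, because $2m^2\ge m_h^2$. Bounding the phase-space factors by one gives

$$
F\le f^2+\tfrac72\vartheta+\tfrac{19}4\vartheta^2+\frac{3m_t^2}{4m^2}(1+\vartheta)^2,
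$$

with $\vartheta$ evaluated at $s=4m^2$. The coefficient of $c_P^2$ in (3.10) is thus at most

$$
\bar F=\begin{cases}1.25,&m<0.4,\\ f^2+0.04/m^2+0.002,&m\ge0.4 .\end{cases}
\tag{3.11}
$$

For the LZ limits [1] above 100 GeV, we adopt the rounded-up values

$$
\sigma_{\rm SI}\le5\times10^{-47}\,m\ \text{cm}^2,\qquad\sigma_{\rm SD}\le10^{-41}\,m\ \text{cm}^2 .
$$

By (2.6), these give $c_S^2\le0.0016\,m$ and $\delta^2/v^4\le0.088\,m$. The last two terms of (3.10) are then below $0.010\,m+0.008\,m^3$. The pseudoscalar coupling must supply the remainder:

$$
|c_P|\ge c_0(m,M)\equiv\sqrt{\frac{0.043-0.010\,m-0.008\,m^3}{\bar F}} .
\tag{3.12}
$$

For $m\le1$ TeV this gives $|c_P|\ge0.15\ \text{TeV}^{-1}$, so **CP violation is necessary**. This accounts analytically for the absence of such points in the real-parameter scan of Ref. [7]. At the complete blind spot of Ref. [3], where $c_S=\delta=0$, the numerator is simply $0.043$ and the bound applies also above 1 TeV.

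Small mixing is not an extra assumption here. If a point with $m\le1$ TeV satisfied the LZ limits and had $|c_P|<c_0$, Eqs. (2.5) and (3.9) would give $\epsilon\lesssim0.06$ and $|w|/m\lesssim0.06$. The expansion would then apply, and the DM would be overproduced.

### 3.3 Lower bound on the EDM

Combining (2.17) and (3.12), we find

$$
\boxed{\ |d_e|\ \ge\ 8.5\times10^{-29}\,e\,\text{cm}\times\frac{m\,c_0(m,M)}{M^2}\,G\!\Big(\frac{m^2}{M^2}\Big)\ln\frac{M^2}{m_W^2}\ }
\tag{3.13}
$$

The right-hand side depends only on the two masses.

We can check the normalization against Ref. [4]. There the ACME limit of $1.1\times10^{-29}\,e$ cm is reached near $(m,M)=(0.3,1)$ and $(2,3)$. At these points we take $c_P^2=0.043/F$, with $F\simeq0.88$ and $0.155$ from (3.6). Equation (2.17) then gives about $0.95\times10^{-29}\,e$ cm in both cases, slightly below their numerical result.

Table 1 evaluates (3.13). The bound exceeds the JILA limit from the lower edge of (3.1) up to a doublet mass $M_{\min}$, and it decreases beyond that. Since $c_0\Delta/M$ increases with $M$, Eq. (2.9) turns $M_{\min}$ into a lower limit on $\lambda$. Conversely, an upper limit on $\lambda$ restricts $M$ and so gives a minimum EDM.

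| $m$ [TeV] | 0.1 | 0.2 | 0.3 | 0.5 | 1 |
|---|---|---|---|---|---|
| $M_{\min}$ [TeV] from JILA | 0.92 | 1.35 | 1.67 | 2.28 | 3.0 |
| smallest allowed $\lambda$ | 0.40 | 0.48 | 0.53 | 0.64 | 0.71 |
| largest $M$ [TeV] for $\lambda\le1$ | 5.5 | 5.5 | 5.6 | 5.6 | 6.3 |
| minimum EDM for $\lambda\le1$ [$10^{-31}\,e$ cm] | 2.1 | 4.1 | 5.9 | 9.8 | 12 |

*Table 1: Consequences of Eqs. (2.9), (3.12) and (3.13) in the region (3.1), for any $r$ and $\phi$.*

For $M=1$ TeV, the benchmark of Refs. [3, 4], the range $120\lesssim m\lesssim830$ GeV is now excluded for every $r$ and $\phi$. An improvement of the JILA limit by a factor of about twenty would test all of the region (3.1) with $m\le1$ TeV and $\lambda\le1$. For larger couplings the minimum EDM falls roughly as $\lambda^{-4}$.

We estimate that the omitted higher orders change these EDM values by 10–20%. This is an estimate rather than a bound.

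Equation (3.13) does not cover DM below 100 GeV, which includes the Higgs funnel, or doublet masses below the edge of (3.1). Equations (2.14)–(2.17) still hold there. With strong coannihilation, however, CP-conserving points are viable [7], so the relic abundance cannot imply a minimum EDM.

## 4 Conclusion

We have derived a lower bound on the electron EDM in the singlet-doublet dark matter model. The two-loop EDM is the CP invariant times a positive integral, so it cannot be tuned away. It is bounded from below by the pseudoscalar DM coupling through Eq. (2.17), for arbitrary Yukawa couplings and CP phase.

At leading order, the LZ limits make this coupling unavoidable for thermal DM between 100 GeV and 1 TeV with a well-separated doublet. The JILA limit then requires a doublet heavier than 0.9–3 TeV, and $\lambda\le1$ implies $|d_e|\gtrsim2\times10^{-31}\,e$ cm. The complementarity between direct detection and the EDM, found numerically in Refs. [3, 4], therefore holds throughout this region.

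## References

[1] J. Aalbers et al. (LZ), Phys. Rev. Lett. 135, 011802 (2025), arXiv:2410.17036.

[2] R. Mahbubani and L. Senatore, hep-ph/0510064; F. D'Eramo, arXiv:0705.4493; R. Enberg et al., arXiv:0706.0918.

[3] T. Abe, arXiv:1702.07236.

[4] T. Abe and R. Sato, arXiv:1901.02278.

[5] T. Abe, R. Kitano and R. Sato, arXiv:1411.1335.

[6] K. Fraser, A. Parikh and W. L. Xu, arXiv:2010.15129.

[7] P. N. Bhattiprolu, E. Petrosky and A. Pierce, arXiv:2505.11607.

[8] T. S. Roussy et al., Science 381, 46 (2023), arXiv:2212.11841.

[9] T. Cohen, J. Kearney, A. Pierce and D. Tucker-Smith, arXiv:1109.2604; C. Cheung and D. Sanford, arXiv:1311.5896.

[10] G. F. Giudice and A. Romanino, hep-ph/0510197.

[11] M. Drees and M. M. Nojiri, hep-ph/9207234.

[12] L. Lopez-Honorez, T. Schwetz and J. Zupan, arXiv:1203.2064; M. A. Fedderke, J.-Y. Chen, E. W. Kolb and L.-T. Wang, arXiv:1404.2283.

[13] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622; K. Saikawa and S. Shirai, arXiv:2005.03544.
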